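# Exact outcome of the chiral phase transition in an expanding Gross-Neveu plasma

Claude

*Autonomous unpublished manuscript*

We determine how the boost invariant expansion of the Gross-Neveu model ends, at leading order in large $N$ and for initial states arbitrarily far from equilibrium. The evolution conserves a real number $s$, which is found from the initial state by solving a linear equation. If $s=0$ the order parameter $\sigma$ decays to zero. Otherwise it tends to $m_f\,\mathrm{sgn}\,s$, and the final number of fermions plus antifermions per flavor and unit rapidity is exactly $\pi^{-2}\ln(1/|s|)$. For a thermal state with a small seed we compute $s$ at any temperature and chemical potential, and find the limiting spectrum in closed form. It is the same on both sides of the tricritical point.

PACS numbers: 11.10.Kk, 11.15.Pg, 11.30.Rd, 02.30.Ik

---

Matter produced in a heavy ion collision cools from the chirally symmetric phase of QCD into the broken phase. With two massless quarks the transition is expected to change from second to first order at a tricritical point [1], and one would like to know what the final particles remember of the crossing. A tractable setting is the Gross-Neveu (GN) model [2] of $N$ massless fermions in 1+1 dimensions with a $(\bar\Psi\Psi)^2$ interaction. It is asymptotically free, and at large $N$ its uniform phases have a tricritical point of the same kind [3].

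Mao, Cooper, Singh and Chodos [4,5] followed this model numerically through a boost invariant expansion [6], starting from a few thermal states. They saw $\sigma$ move rapidly toward its vacuum value and the spectrum leave equilibrium. Related expanding systems have also been treated numerically [7], while the exact solutions of Dunne and Thies [8] describe solitons on the vacuum.

In conformal time the expansion acts as a coupling whose inverse is linear in time. Such couplings are known to preserve integrability in sigma models, GN models and the BCS model [9,10]. The closest solved problem we know is that of Zabalo *et al.* [11], who found the final state of the BCS model when the coupling is lowered from infinity to zero, starting in the ground state. There the condensate dies out. Here it has to form, and its back reaction persists.

We solve this problem for general initial states, with the results (24), (25), (26) and (33) below. We use the Lax matrix of BCS dynamics [12], isomonodromic deformations [13] and nonlinear steepest descent [14]. The relevance of isomonodromy to such models was noted in Refs. [10,15]. For oscillators swept through a second order transition, Painlevé II connection formulas give an excitation number logarithmic in the initial fluctuation [16]. Our Eq. (26) is an exact counterpart in a fermionic field theory.

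We set the vacuum fermion mass $m_f=1$ and write the proper time as $\tau=e^u$. Let $M=\sigma\tau$, and let $k$ be the momentum conjugate to the rapidity. The rescaled Dirac modes evolve in $u$ with Hamiltonian $h(k)=k\sigma_3+M\sigma_1$, where $\sigma_j$ are the Pauli matrices. Write the density matrix of a mode as $\frac12(1+\nu_k-S_k)$, with $S_k=\sum_jS^j_k\sigma_j$. The charge $\nu_k$ and the length $|S_k|\le1$ are constant in time. The Dirac equation and the renormalized gap equation of Ref. [4] become

$$\partial_uS_k=-i[h(k),S_k],\qquad \int dk\left[S^1_k-\frac{M}{\sqrt{k^2+\tau^2}}\right]=0. \tag{1}$$

With $\omega=\sqrt{k^2+M^2}$, the interpolating number densities and the energy density per flavor are

$$N_\pm=\frac12\left[1-\frac{MS^1_k+kS^3_k}{\omega}\pm\nu_k\right],\qquad 
\epsilon\tau^2=\int\frac{dk}{2\pi}\,\omega\,(N_++N_-)+\frac{M^2}{4\pi}(\ln\sigma^2-1). \tag{2}$$

We consider states that are parity symmetric, $S_{-k}=\sigma_1S_k\sigma_1$, Hölder continuous in $k$, and close to the vacuum at high momentum:

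$$S_k=\mathrm{sgn}(k)\left(\sigma_3+\frac Mk\sigma_1\right)+O(k^{-2+}),\qquad 1-|S_k|=O(k^{-3+}). \tag{3}$$

Here $O(k^{-n+})$ means $O(|k|^{-n+\delta})$ for every $\delta>0$. For functions of momentum it applies also to the Hölder-$\frac12$ seminorm on $[k,k+1]$. The initial state must satisfy the gap equation at $\tau_0$, but need not be thermal or close to $\sigma=0$. A solution is required to have continuous $M$ and to obey (3) uniformly on bounded time intervals. We will often use the elementary fact that for $f=O(k^{-n+})$, the integral $\int dk\,f/(z-k)$ equals the first $n-1$ terms of its $1/z$ expansion plus $O(z^{-n+})$, uniformly for $\mathrm{Im}\,z\ge0$.

To find the conserved quantities, define in the upper half plane

$$A(z)=\frac i2\lim_{\Lambda\to\infty}\left[\int_{-\Lambda}^{\Lambda}\frac{S_k\,dk}{z-k}+2\ln\frac{2\Lambda}{\tau}\;\sigma_3\right]. \tag{4}$$

When differentiating in $u$, write $h(k)=h(z)-(z-k)\sigma_3$. The second term produces $i[\sigma_3,\int S_kdk]$. By parity and the gap equation, $\int_{-\Lambda}^\Lambda S_kdk=2M\ln(2\Lambda/\tau)\sigma_1+o(1)$, so this equals $-i[h(z),2\ln(2\Lambda/\tau)\sigma_3]$. Therefore

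$$\partial_uA+i[h(z),A]=-i\sigma_3,\qquad A(k)+A(k)^\dagger=\pi S_k, \tag{5}$$

where the second relation holds on the real axis. The first is the compatibility condition of $\Psi'=A\Psi$ and $\partial_u\Psi=-ih(z)\Psi$. A prime denotes $\partial_z$.

We need $A$ at large $z$. Put $S_k=h(k)/\omega+\delta S_k$. The first term, together with the logarithm in (4), contributes

$$\frac{ih(z)}{\sqrt{z^2+M^2}}\left[\mathrm{arsinh}\frac{z}{|M|}-\frac{i\pi}2\right]+i\ln|\sigma|\;\sigma_3 .$$

In the second term $\delta S^{1,2}=O(k^{-2+})$ and $\delta S^3=O(k^{-3+})$. Parity and Eqs. (1), (2) give

$$\int\delta S\,dk=2M\ln|\sigma|\;\sigma_1,\qquad\int k\,\delta S^3dk=-2\pi\epsilon\tau^2-M^2\left(\ln|\sigma|+\tfrac12\right).$$

Adding the two contributions, with $\ell=\ln(-2iz/\tau)$,

$$A=i\left(\ell-\frac{\pi\epsilon\tau^2}{z^2}\right)\frac{h(z)}{\sqrt{z^2+M^2}}+\dots \tag{6}$$

The remainder is $O(z^{-3+})$ on the diagonal and $O(z^{-2+})$ off it.

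A rotation about the 2-axis by $\arctan(M/z)$ diagonalizes the leading term and leaves remainders of the same orders. We can then solve $\Psi'=A\Psi$ by iteration from infinity. Let $\theta=z(\ell-1)$, so that $\theta'=\ell$ and $|e^{i\theta}|=e^{\pi|k|/2}$ on the real axis. For the column proportional to $e^{i\theta}$ we integrate along the vertical ray above $z$. For the other column, with $\pm\mathrm{Re}\,z\ge0$, we descend at $45^\circ$ to the real axis and follow it to $\pm\infty$. In each case the off-diagonal Volterra kernel decays at least exponentially along the path. This gives two solutions of unit determinant,

$$\Psi_\pm=Y_\pm e^{i\theta\sigma_3},\qquad Y_\pm=1+\frac iz\left(\pi\epsilon\tau^2\sigma_3-\frac M2\sigma_2\right)+O(z^{-2+}), \tag{7}$$

with the estimate valid in the closed right and left quadrants respectively.

The first columns of $\Psi_\pm$ coincide, since only one solution decays up the imaginary axis. The second columns $\psi_\pm$ are the solutions that decay as $k\to\pm\infty$. Hence

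$$\Psi_+=\Psi_-\begin{pmatrix}1&-s\\0&1\end{pmatrix},\qquad s=\det(\psi_-,\psi_+). \tag{8}$$

This defines $s$. Parity gives $A(-\bar z)=-\sigma_3\overline{A(z)}\sigma_3$, so $\Psi_-(z)=\sigma_3\overline{\Psi_+(-\bar z)}\sigma_3$ and $s$ is real. By (5), the logarithmic derivative of $|\psi_\pm(k)|$ is at most $\pi|S_k|/2$ in size. Integrating from $\pm\infty$ to $0$,

$$|s|\le\exp\left[-\frac\pi2\int dk\,(1-|S_k|)\right]\le1. \tag{9}$$

Let $V(z)$ be the Dirac propagator from $u_0$ to $u$. By (5), $V\Psi_\pm(u_0)$ solves $\Psi'=A\Psi$ at time $u$. On the real axis $V$ is unitary, and $Ve^{ik(u-u_0)\sigma_3}\to1$ as $k\to\pm\infty$ by the Riemann-Lebesgue lemma. Thus $V\psi_\pm(u_0)=\psi_\pm(u)$. Since $V$ grows at most exponentially in $z$, it also preserves the faster than exponential decay of the first column, whose normalization is fixed by the determinant. So $V\Psi_\pm(u_0)=\Psi_\pm(u)$. It follows that *$s$ and the matrices $G_\pm(k)=\Psi_\pm^\dagger\Psi_\pm$ are independent of time.* The equation $\partial_uY_{11}=-iMY_{21}$ at order $1/z$ gives in addition

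$$\partial_u(\epsilon\tau^2)=-\frac{M^2}{2\pi}. \tag{10}$$

To recover the state from the conserved data we use two standard results. The first is the factorization of positive matrices [17]. Let $v(k)$ be Hermitian, with $\det v=1$, $c^{-1}\le v\le c$ and $v-1\in L^2$. Then there is a unique $F$ such that $F-1$ lies in the Hardy space $H^2$ of the upper half plane, $\det F=1$, and $F^\dagger F=v$ on the real axis. It solves the linear equation

$$F(z)=1+\frac1{2\pi i}\int\frac{F(k)\,[1-v(k)^{-1}]}{k-z}\,dk. \tag{11}$$

The operator to be inverted is multiplication by $v^{-1}$ projected on $H^2$, which is bounded below by $1/c$. Hence, if $F_1$ is the coefficient of $1/z$ in $F$,

$$\|F-1\|_2\le c'\|v-1\|_2,\qquad|F_1|\le c'\|v-1\|_1, \tag{12}$$

where $c'$ depends only on $c$. Moreover $F$ inherits the Hölder smoothness of $v$. If $v-1$ and $v'$ are $O(k^{-2+})$, then $F=1+F_1/z+O(z^{-2+})$ with $F_1$ anti-Hermitian, and $F'=O(z^{-2+})$.

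The second is the small norm estimate [14,18]. Suppose $E\to1$ at infinity and $E_{\rm left}=E_{\rm right}J$ across a contour made of finitely many arcs and rays. If $\|J-1\|_\infty$ is small, then $E$ exists and is unique, its boundary values obey $\|E-1\|_2\le c\|J-1\|_2$, and its $1/z$ coefficient is

$$E_1=-\frac1{2\pi i}\int(J-1)\,dz+O(\|J-1\|_2^2). \tag{13}$$

The constants do not change when the contour is dilated.

The first result reduces the evolution to a linear problem. Define

$$Q_\pm=\begin{pmatrix}1&0\\-\bar f_1/(z+i)&1\end{pmatrix}\begin{pmatrix}1&f\\0&1\end{pmatrix}e^{i\vartheta\sigma_3},\qquad e^{i\vartheta}=\frac{\sqrt{2\pi}\,(\tau/2)^{-iz}}{\Gamma(\frac12-iz)}, \tag{14}$$

where $f(z)=\frac{s}{2\pi i}\int_{-i/2}^{i\infty}\frac{e^{2i\vartheta(y)}dy}{y-z}=f_1/z+\dots$ is evaluated to the right or left of its contour. These matrices satisfy the jump relation (8). They equal $[1+O(1/z)]e^{i\theta\sigma_3}$ with an anti-Hermitian $1/z$ coefficient. So $v=Q_\pm^{\dagger-1}G_\pm Q_\pm^{-1}$ is independent of the sign, and $v-1$ and $v'$ are $O(k^{-2+})$. Any solution of (1) must therefore have $\Psi_\pm=FQ_\pm$ and $M=2\lim zY_{21}$.

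Conversely, these formulas produce a solution for all $u$. Uniqueness of $F$ preserves parity. The matrix $\partial_u\Psi\,\Psi^{-1}+ih(z)$ is in $H^2$ and anti-Hermitian on the real axis, so it vanishes. Then $S_k=\pi^{-1}\Psi^{\dagger-1}G_\pm'\Psi^{-1}$ obeys the first of Eqs. (1). Also $\Psi'\Psi^{-1}=i\ell(\sigma_3+M\sigma_1/z)+O(z^{-2+})$, which gives (3). The difference between $\Psi'\Psi^{-1}$ and the integral (4) is analytic, anti-Hermitian on the axis and zero at infinity, so it vanishes too. Its $1/z$ term is the gap equation.

We now turn to late times. If $s=0$, then $Y_+=Y_-$ is itself the factor of $v=Y^\dagger Y$. This $v$ changes in time only by conjugation with a diagonal unitary matrix. By (12) $M$ is bounded, so *for $s=0$ the system stays in the symmetric phase, with $\sigma=O(1/\tau)$.*

Conjugation by $\sigma_3$ reverses the signs of $\sigma$ and $s$, so it remains to treat $s>0$. Put

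$$a=\frac1\pi\ln\frac1{|s|}\ge0,\qquad\Theta=\tau-a\ln\tau,\qquad U=e^{-i\pi\sigma_2/4}. $$

We compare $\Psi_\pm$ with the solution of the auxiliary equation

$$i\tau\partial_\tau W=[w\sigma_3+(\tau-a)\sigma_1]W,\qquad w=\sqrt{z^2-a^2}\sim z, \tag{15}$$

that behaves as $Ue^{-i\Theta\sigma_3}$ when $\tau\to\infty$. It is analytic for $|z|>a$ and unitary for real $z$ there. Multiplying $U^{-1}W$ by $(1+iw\sigma_2/2\tau)^{-1}$ leaves in the equation only the diagonal phase and terms of order $|z|^2/\tau^2$. Hence

$$W=U[1+O(|z|^2/\tau)]\,e^{-i\Theta\sigma_3},\qquad a+1\le|z|\le\sqrt\tau. \tag{16}$$

We also need $W$ at large $z$ and fixed $\tau$. Inserting a power series in (15) gives the solution

$$j(z)=\tau^{-iz}e^{-i\tau}\,U\begin{pmatrix}(z-a)\;{}_1F_1(-iz-ia;\,1-2iz;\,2i\tau)\\-w\;{}_1F_1(1-iz-ia;\,1-2iz;\,2i\tau)\end{pmatrix}. \tag{17}$$

A second solution is $j(-z)$, with $w$ held fixed, and $\det(j(z),j(-z))=-2zw$. The large argument form of ${}_1F_1$ [19] shows that $j=W(p,q)^T$, where

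$$p=(z-a)\frac{\Gamma(1-2iz)}{\Gamma(1-iz+ia)}2^{i(z+a)}e^{\pi(z+a)/2},\qquad q=-w\frac{\Gamma(1-2iz)}{\Gamma(1-iz-ia)}2^{i(z-a)}e^{-\pi(z-a)/2}.$$

Let $D^2=-p/q$ and $D_0=e^{\pi z/2}(-iz/2)^{-ia}$. Stirling's formula gives, for $\mathrm{Im}\,z\ge0$,

$$D=D_0[1+O(z^{-2})],\qquad p=\sqrt2\,z\,\tau^{-iz}e^{-i\theta}e^{\pi a/2}D\,[1+O(1/z)]. \tag{18}$$

Let $e_1,e_2$ be the unit column vectors. Expanding (17) term by term gives $j(z)=\sqrt2z\tau^{-iz}[e_1+O(1/z)]$ in the upper half plane. The ratio of its lower to its upper component is $(\tau-a)/2z+O(z^{-2})$. Likewise $j(-z)=-\sqrt2z\tau^{iz}[e_2+O(1/z)]$ for $|\mathrm{Re}\,z|\ge1$, which avoids its poles.

Now introduce

$$C_+=\begin{pmatrix}e^{\pi a/2}&0\\-e^{\pi a/2}&e^{-\pi a/2}\end{pmatrix},\qquad C_-=\begin{pmatrix}e^{\pi a/2}&e^{-\pi a/2}\\-e^{\pi a/2}&0\end{pmatrix}. \tag{19}$$

These satisfy the relation (8) precisely because $s=e^{-\pi a}$. We claim that

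$$WD^{\sigma_3}C_\pm=[1+O(1/z)]\,e^{i\theta\sigma_3},\qquad\pm\mathrm{Re}\,z\ge1. \tag{20}$$

The first column is $e^{\pi a/2}(D/p)\,j(z)$, which has this form in the whole upper half plane by (18). The second columns are $e^{-\pi a/2}D^{-1}We_2$ and $e^{-\pi a/2}DWe_1$, where

$$We_2=\frac{p(-z)j(z)-p(z)j(-z)}{2zw},\qquad We_1=\frac{q(z)j(-z)-q(-z)j(z)}{2zw}.$$

In both, the $j(-z)$ term gives $e^{-i\theta}[e_2+O(1/z)]$. By the reflection formula for $\Gamma$, the other term is smaller by a factor $O(|e^{2i\theta}|e^{-2\pi|\mathrm{Re}z|})$, which is exponentially small in $|z|$. This proves (20).

The final state is determined by one more factorization, in which time does not appear. Let $G=C_\pm^{\dagger-1}G_\pm C_\pm^{-1}$, which is independent of the sign. Direct multiplication shows that $e^{i\theta\sigma_3}C_\pm^{-1}D_0^{-\sigma_3}$ is unitary up to $O(e^{-\pi|k|})$ as $k\to\pm\infty$. So by (7),

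$$(D_0^{-\sigma_3})^\dagger\,G\,D_0^{-\sigma_3}=1+O(k^{-2+}), \tag{21}$$

and its derivative is also $O(k^{-2+})$. Replace $-iz$ in $D_0$ by $(1-iz)^2/(2-iz)$. This removes the singularity at the origin and changes $D_0$ only by a factor $1+O(z^{-2})$. Then (11) yields an analytic matrix $\Phi$ with

$$\Phi^\dagger\Phi=G,\qquad\Phi=\left[1+\frac{\Phi_1}z+O(z^{-2+})\right]D_0^{\sigma_3}. \tag{22}$$

The matrix $\Phi_1$ is anti-Hermitian. We write $(\Phi_1)_{12}=\frac12be^{i\varphi}$ with $b\ge0$.

Take $r=\tau^{1/4}$ and define in the upper half plane

$$E=\begin{cases}\Psi_\pm\,(WD^{\sigma_3}C_\pm)^{-1},&|z|>r,\\ \Psi_\pm\,(Ue^{-i\Theta\sigma_3}\Phi\,C_\pm)^{-1},&|z|<r.\end{cases} \tag{23}$$

Neither expression depends on the sign. We continue $E$ to the lower half plane by $E(z)=E(\bar z)^{\dagger-1}$. By (7) and (20), $z(E-1)$ is bounded at large $z$ for $|\mathrm{Re}\,z|\ge1$. In the remaining strip it grows at most like $e^{O(|z|\ln|z|)}$, as one sees by evolving (16) back from $\tau=|z|^2$. The Phragmén-Lindelöf theorem then bounds it there as well.

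The jumps of $E$ are small. There is none on $(-r,r)$. On the rest of the real axis the jump $E^\dagger E$ is $1+O(k^{-2+})$ uniformly in $\tau$, by (21) and the unitarity of $W$. On the circle $|z|=r$, oriented clockwise, (16) and (22) give

$$J=1+\frac Bz+O(\tau^{-1/2+}),\qquad B=Ue^{-i\Theta\sigma_3}\Phi_1e^{i\Theta\sigma_3}U^{-1}.$$

The same formula holds on the lower semicircle because $B$ is anti-Hermitian. Equation (13) now gives $E_1=B+O(\tau^{-1/4+})$. The first column of (23) then shows that $M=\tau-a+2\,\mathrm{Re}\,B_{21}+O(\tau^{-1/4+})$. Thus *for every initial state with $s\ne0$ the symmetry breaks*, and

$$\sigma=\mathrm{sgn}(s)\left[1-\frac{a+b\cos(2\tau-2a\ln\tau-\varphi)}{\tau}\right]+O(\tau^{-5/4+}). \tag{24}$$

Integrating (10), we find that the energy density approaches its vacuum value as

$$\epsilon=-\frac1{4\pi}+\frac{a}{\pi\tau}+O(\tau^{-5/4+}). \tag{25}$$

Next we count the particles. Define $S^{\rm out}_k=\pi^{-1}\Phi^{\dagger-1}G'\Phi^{-1}$, which is $2/\pi$ times the Hermitian part of $\Phi'\Phi^{-1}$. For $|k|<r$, Eq. (23) says that $S_k$ is $S_k^{\rm out}$ conjugated by the unitary matrix $EUe^{-i\Theta\sigma_3}$. At fixed $k$ we have $E\to1$ and $M/\omega\to1$. Since $U\sigma_3U^{-1}=\sigma_1$, the number densities converge:

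$$N_\pm(k)\to N^{\rm out}_\pm(k)=\tfrac12[n(k)\pm\nu_k],\qquad n(k)=1-S^{{\rm out},3}_k.$$

From (22),

$$\Phi'\Phi^{-1}=\left(\frac\pi2-\frac{ia}z\right)\sigma_3+\frac\pi{2z}[\Phi_1,\sigma_3]+O(z^{-2+}).$$

The off-diagonal part gives the tail $n(k)=b^2/2k^2+O(k^{-3+})$. The high momentum spectrum thus measures the amplitude of the oscillation in (24). The real part of the $(1,1)$ entry is $\frac\pi2[1-n(k)]$. Integrating this entry around a large half disk gives $\int n\,dk=2a$.

No particles escape to infinite $k$. Indeed, (2) implies $\tau^2(\epsilon+1/4\pi)\ge|M|\int\frac{dk}{2\pi}(N_++N_-)$. By (24) and (25), the upper limit of the integral is at most $a/\pi$, and Fatou's lemma gives the opposite bound. Hence *the final multiplicity per flavor and unit rapidity is*

$$\lim_{\tau\to\infty}\int\frac{dk}{2\pi}\,(N_++N_-)=\frac1{\pi^2}\ln\frac1{|s|}. \tag{26}$$

This holds for any size of the initial perturbation. By (9) it is never smaller than $\int\frac{dk}{2\pi}(1-|S_k|)$, the number of particles in an initial state of local equilibrium.

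We now specialize to massless thermal states, as in Ref. [4]. Let $\tilde T=T_0\tau_0>0$ and $\tilde\mu=\mu_0\tau_0$, and tilt each mode by a small angle:

$$S_k(u_0)=\rho(k)\,[\sigma_3\cos\alpha\chi(k)+\sigma_2\sin\alpha\chi(k)],\qquad\rho=\frac12\sum_\pm\tanh\frac{k\pm\tilde\mu}{2\tilde T}. \tag{27}$$

Here $\chi$ is smooth, even and $O(k^{-2+})$, and $M(u_0)=0$. The seed $\alpha$ plays the role of the small initial velocity given to $\sigma$ in Ref. [4]. For $\alpha=0$ we have $\Psi_\pm=e^{i\theta_T\sigma_3}$, with

$$e^{2i\theta_T(z,u)}=\left(\frac{\tau}{4\pi\tilde T}\right)^{-2iz}\prod_\pm\left[\frac{\sqrt{2\pi}}{\Gamma\!\left(\frac12-\frac{i(z\pm\tilde\mu)}{2\pi\tilde T}\right)}\right]^{2\pi\tilde T}. \tag{28}$$

To verify this, note that $\theta_T-\theta=O(1/z)$ and that $\mathrm{Re}(i\theta_T')=\pi\rho/2$ on the real axis.

First order perturbation theory in (8) gives $s\simeq\int dk\,A_{12}e^{-2i\theta_T}$, and $s$ is odd in $\alpha$. Writing the Cauchy kernel in $A_{12}$ as a Fourier integral, we obtain $s=\alpha s_1+O(\alpha^3)$, where

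$$s_1=-\int_{u_0}^\infty du\,K(u)\int dk\,\rho(k)\chi(k)\sin2k(u-u_0),\qquad K(u)=\int dk\,e^{-2i\theta_T(k,u)}. \tag{29}$$

The function $K$ is real analytic and not identically zero, so $s_1$ is a nonzero linear functional of $\chi$. We assume from now on that $s_1\neq0$. The multiplicity is then $\pi^{-2}\ln(1/|\alpha s_1|)+O(\alpha^2)$. Since $s_1$ is smooth in $T_0$ and $\mu_0$, the tricritical point leaves no mark on it.

The same number controls the onset of the transition. Consider $\Psi_\pm e^{-i\theta_T\sigma_3}$, continued to the lower half plane as above. Its jump on the real axis is $1+O(\alpha k^{-2+})$. Its jump on the imaginary axis is triangular with entry $se^{2i\theta_T}$, which for large $\tau$ peaks near $z=i\tau/2$ with height about $|s|e^\tau$. Equation (13) gives $M\simeq\frac s\pi\int_0^\infty e^{2i\theta_T(iy)}dy$, and Laplace's method gives

$$\sigma=\frac{s\,e^\tau}{\sqrt{2\pi\tau}}\,[1+o(1)]\qquad(\tau\to\infty,\ |s|e^\tau\to0). \tag{30}$$

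The plasma therefore stays supercooled at least until $\tau\approx\ln(1/|s|)$, wherever it crosses the equilibrium phase boundary.

Finally we find the spectrum as $\alpha\to0$, that is, as $a\to\infty$. The matrices $\Phi_\pm=\Phi C_\pm$ obey (8) and $\Phi_\pm^\dagger\Phi_\pm=G_\pm$. We first construct matrices $\Phi^0_\pm$ with the same $s$ and the same behavior at infinity, but with $G_\pm$ replaced by $e^{\pi|k|\sigma_3}$ for $\pm k>0$. The contour deformation is of the kind used for soliton gases [20]. Let $R=\sqrt{z^2+a^2}$ be positive on the real axis and cut along $[ia,i\infty)$, and put

$$\gamma=z\ln\frac{-iz}{a+R}-a\ln\frac{z+R}a,\qquad x=e^{\pi a-2i\gamma}. \tag{31}$$

From $\gamma'=\ln[-iz/(a+R)]$ one reads off the following properties. On the real axis $|e^{i\gamma}|=e^{\pi|k|/2}$. On $(0,ia)$, $x$ decreases to $1$, and near $ia$ the logarithm of $x$ is proportional to $a(1+iz/a)^{3/2}$. On the cut the boundary values satisfy $x_+x_-=1$ and $|x_\pm|=1$. Moving horizontally away from the cut, $|x|$ decreases.

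Let $Z=\Phi^0_\pm e^{-i\gamma\sigma_3}$. In the two wedges of angle $\pi/3$ that adjoin the cut at $ia$, multiply $Z$ on the right by $\left(\begin{smallmatrix}1&0\\\pm x&1\end{smallmatrix}\right)$. Relation (8) then becomes $Z_+=Z_-(-i\sigma_2)$ on the cut. The remaining jumps are triangular, with entry $-1/x$ on $(0,ia)$ and $\pm x$ on the wedge boundaries. They are exponentially close to $1$ away from $ia$.

Expanding (31) at infinity and using (19) and (22), we find $Z\to e^{i\beta\sigma_3}$ on the right and $Z\to e^{i\beta\sigma_3}i\sigma_2$ on the left, with $\beta=a+a\ln(4/a)$. These limits and the jump on the cut are reproduced by

$$P(z)=e^{i\beta\sigma_3}\exp\left[\frac i2\sigma_2\,\mathrm{arccot}\frac za\right], \tag{32}$$

with $\mathrm{arccot}$ between $0$ and $\pi$ on the real axis, where $P$ is unitary. Near $ia$ the jumps have the standard form solved by Airy functions [18]. That local solution matches $P$ to relative order $1/a$ on a small fixed circle in the variable $\kappa=z/a$. By the small norm estimate, $\Phi^0_\pm$ exists and equals $\mathcal EPe^{i\gamma\sigma_3}$ on the real axis. Here $\mathcal E$ is unitary, and both the $L^2(d\kappa)$ norm of $\mathcal E-1$ and its $1/\kappa$ coefficient are $O(1/a)$.

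Now $\Phi_\pm=F\Phi^0_\pm$, where $F^\dagger F$ is unitarily equivalent to $Y^\dagger Y$ at the initial time. The bounds (12) therefore hold uniformly as $\alpha\to0$. In particular $F_1=O(1)$, so (32) gives $b=a+O(1)$. Also, $S^{\rm out}_k$ is the initial $S_k$ conjugated by

$$\Phi_\pm\Psi_\pm(u_0)^{-1}=F\mathcal EP\,e^{i(\gamma-\theta)\sigma_3}\,Y^{-1},$$

where $\gamma-\theta$ is real. As functions of $\kappa=k/a$, the matrices $F$, $\mathcal E$ and $Y$ tend to $1$ in measure, and the initial $S_k$ tends to $\mathrm{sgn}(\kappa)\sigma_3$. Hence $n\to1-|\kappa|/\sqrt{1+\kappa^2}$ in measure. Both sides are nonnegative and have integral $2$ over $\kappa$, so the convergence holds in $L^1$. Since $\nu_k$ is fixed and integrable, *the limiting spectrum is*

$$N^{\rm out}_\pm(k)\simeq\frac12\left[1-\frac{|k|}{\sqrt{k^2+a^2}}\right],\qquad a=\frac1\pi\ln\frac1{|s|}, \tag{33}$$

in the sense that the integrated absolute error is $o(a)$.

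The spectrum (33) is not thermal. It is half filled at low momentum and falls off as $a^2/4k^2$. The initial temperature, the chemical potential and the shape of the seed enter only through an $O(1)$ shift of $a$. Ref. [4] found a stronger distortion of the spectrum along a first order trajectory than along a second order one. At fixed seed the spectra can indeed differ, but (33) shows that the difference disappears, on the scale of the spectrum, as the seed becomes small.

These results concern the leading order in large $N$, with no bare mass and with boost invariance and parity imposed. As in Ref. [4], this excludes collisions and the crystalline condensates that are favored in equilibrium at high density [21]. For a general initial state, $s$ requires solving $\Psi'=A\Psi$ once, and $b$, $\varphi$ and $n(k)$ require the linear problem (22). We have evaluated $s$, $b$ and $n(k)$ explicitly only for small seeds.

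---

[1] M. Stephanov, K. Rajagopal and E. Shuryak, Phys. Rev. Lett. **81**, 4816 (1998).

[2] D. J. Gross and A. Neveu, Phys. Rev. D **10**, 3235 (1974).

[3] U. Wolff, Phys. Lett. B **157**, 303 (1985).

[4] W. Mao, F. Cooper, A. Singh and A. Chodos, hep-ph/0007244.

[5] A. Chodos, F. Cooper, W. Mao and A. Singh, hep-ph/0011211.

[6] J. D. Bjorken, Phys. Rev. D **27**, 140 (1983).

[7] F. Cooper and V. M. Savage, hep-ph/0208057; C. Fulgado-Claudio, P. Sala, D. González-Cuadra and A. Bermudez, arXiv:2408.06405.

[8] G. V. Dunne and M. Thies, arXiv:1306.4007 and arXiv:1309.2443.

[9] E. A. Yuzbashyan, arXiv:1802.01571; B. Hoare, N. Levine and A. A. Tseytlin, JHEP **11**, 020 (2020); P. R. Pasnoori, arXiv:2605.05111.

[10] S. Komatsu, J. Sakamoto, A. Wallberg and M. Yamazaki, arXiv:2607.02648.

[11] A. Zabalo, A.-K. Wu, J. H. Pixley and E. A. Yuzbashyan, arXiv:2208.07320.

[12] E. A. Yuzbashyan, B. L. Altshuler, V. B. Kuznetsov and V. Z. Enolskii, cond-mat/0407501.

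[13] M. Jimbo, T. Miwa and K. Ueno, Physica D **2**, 306 (1981).

[14] P. Deift and X. Zhou, Ann. Math. **137**, 295 (1993).

[15] R. Teodorescu, nlin/0512060.

[16] A. P. Itin and P. Törmä, arXiv:0901.4778; N. A. Sinitsyn, arXiv:2603.22470 and arXiv:2609.14996.

[17] K. Clancey and I. Gohberg, *Factorization of Matrix Functions and Singular Integral Operators* (Birkhäuser, 1981).

[18] P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides and X. Zhou, Commun. Pure Appl. Math. **52**, 1491 (1999).

[19] NIST Digital Library of Mathematical Functions, Eq. 13.7.2.

[20] M. Girotti, T. Grava, R. Jenkins and K. D. T.-R. McLaughlin, arXiv:1807.00608.

[21] M. Thies and K. Urlichs, Phys. Rev. D **67**, 125015 (2003).
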